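\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Effective bounds for essential coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi proved by a compactness argument that an $n$-dimensional
Alexandrov space with curvature $\ge -1$ and diameter $\le D$ has an
essential covering of depth $\le n$ by a bounded number of contractible
metric balls. We show that $n^{Cn^2}e^{(n-1)D}$ balls suffice, and that
some flat tori need $2^{n(n-6)/4}$ balls. For depth $3n$ the logarithm
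of the optimal bound has exact order $n^2+nD$ when $n\ge3$. We also
disprove, in every dimension $n\ge2$, Yamaguchi's conjecture that $2^n$
balls suffice in nonnegative curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many finiteness theorems in Riemannian geometry rest on covering a
manifold by a controlled number of topologically simple balls; see for
instance Cheeger \cite{Ch} and Grove, Petersen and Wu \cite{GPW}. No such
covering need exist when the manifold is collapsed. Yamaguchi \cite{Y}
found a substitute. One covers the space by metric balls, shrinks each
of them by an isotopy to a concentric ball, covers the shrunken ball
again, and continues until the balls are contractible. The balls obtained
at the end form an \emph{essential covering}, and the number of rounds is
its \emph{depth}. We write $\tau_d(M)$ for the least number of balls in
an essential covering of $M$ of depth $\le d$. The precise definition is
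recalled in Section \ref{sec:prelim}.

Let $\mathcal A(n,D)$ be the family of compact $n$-dimensional Alexandrov
spaces with curvature $\ge-1$ and diameter $\le D$. The main theorem of
\cite{Y} says that $\tau_n$ is bounded on $\mathcal A(n,D)$. Fujioka
\cite{Fu} reformulated it in terms of critical points and applied it to
extremal subsets. Both proofs are by contradiction, and to our knowledge
no estimate for the bound has been available. Yamaguchi conjectured that
$\tau_n(M)\le2^n$ if $M$ has nonnegative curvature
\cite[Conjecture 4.8]{Y}.

Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$ and
$M\in\mathcal A(n,D)$,
\[
 \tau_n(M)\le n^{Cn^2}e^{(n-1)D},\qquad
 \tau_{3n}(M)\le 10^{10n^2}e^{(n-1)D}.
\]
\end{thm}

The coverings we construct also satisfy Fujioka's stronger definition;
see Theorem \ref{thm:refine}. The exponent $n^2$ cannot be lowered.

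\begin{thm}\label{thm:lower}
Let $n\ge2$.
\begin{enumerate}
\item There is a flat $n$-torus $T$ with
$\tau_d(T)\ge2^{n(n-6)/4}(n/d)^{n/2}$ for all $d$.
\item There is a flat $n$-torus $T$ with
$\tau_d(T)\ge(n+1)(n-1)!+2>2^n$ for all $d$.
\item If $n\ge3$ and $D>0$, there is $M\in\mathcal A(n,D)$ with
$\tau_d(M)\ge e^{(n-1)(D/2-C)}$ for all $d$, where $C$ is an absolute
constant.
\end{enumerate}
\end{thm}

Thus the conjecture fails in every dimension $n\ge2$, and the maximum of
$\tau_n$ over compact nonnegatively curved spaces lies between
$2^{n(n-6)/4}$ and $n^{Cn^2}$. Since a flat torus can be scaled to any
diameter, the two theorems give

\begin{cor}
Let $N_d(n,D)$ be the maximum of $\tau_d$ on $\mathcal A(n,D)$. There are
absolute constants $c,C>0$ such that for all $n\ge3$ and $D>0$,
\begin{align*}
 c(n^2+nD)&\le\log N_n(n,D)\le C(n^2\log n+nD),\\
 c(n^2+nD)&\le\log N_{3n}(n,D)\le C(n^2+nD).
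\end{align*}
\end{cor}

We do not know whether the factor $\log n$ at depth $n$ can be removed,
nor the best coefficient of $D$.

The bound for $\tau_{3n}$ is a short application of the count of critical
points used by Gromov \cite{Gr} and Abresch \cite{Ab}. That count does
not reach depth $n$. In \cite{Y} the depth is controlled by the dimension
of a Gromov--Hausdorff limit, which increases in each round. Here we
replace the limit space by a probability measure in the given space, and
its dimension by the decay rate of a Gaussian energy. The center of each
ball is chosen by maximizing an average of distance functions. This idea
is taken from \cite[Theorem 3.2]{Y}, which builds on \cite{SY} and
\cite{K1}. A critical point for such a center lets us place many copies
of the measure side by side (Section \ref{sec:rescale}). This adds a
dimension, but only over a finite range of scales. In Section
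\ref{sec:dim} we prove that the gain can always be converted either into
a new dimension at finer scales or into more volume in the old dimension.
We spend a round only when the dimension increases, and the volume can
increase only $O(n)$ times. Theorem \ref{thm:main} is proved in Section
\ref{sec:cover}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a complete Alexandrov space of dimension $n\ge2$ with
curvature $\ge-1$. Our references are \cite{BGP} and \cite{Pt}. We write
$|xy|=d_x(y)$ for the distance and $T_x$ for the tangent cone, with its
scalar product $\ip vw$ and distance $|v-w|$. The vector
$\log_xy\in T_x$ has length $|xy|$ and the direction of a shortest path
to $y$. We use the following standard facts.

\begin{enumerate}
\item[(a)] The regular points, where $T_x=\R^n$, are dense.
\item[(b)] A set of diameter $\le D$ contains a $\delta$-net of at most
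$V(D+\delta/2)/V(\delta/2)$ points, where $V(r)=\int_0^r\sinh^{n-1}$.
\item[(c)] If $|xy|,|xz|\le r\le1$, then
$|yz|\le(1+r^2)|\log_xy-\log_xz|$.
\item[(d)] A semiconcave function $f$ has a gradient. It satisfies
$d_xf\le\ip{\nabla_xf}{\cdot}$, and $|\nabla_xf|$ is the greatest rate of
increase of $f$ at $x$.
\item[(e)] A quasigeodesic $[0,\infty)\to M$ issues in every direction,
and every shortest path extends to one
\cite[Section 5 and Appendix A]{Pt}. Quasigeodesics have unit speed, and
$(\cosh d_y)''\le\cosh d_y$ along them. In particular $d_y^2$ is
$2(1+r^2)$-concave along quasigeodesics in $B(y,r)$.
\end{enumerate}

A point $v\ne x$ is \emph{critical} for $d_x$ if
$\tilde\angle xvz\le\pi/2$ for all $z$, that is,
\begin{equation}\label{eq:crit}
 \cosh|xz|\le\cosh|xv|\cosh|vz|\qquad(z\in M).
\end{equation}
We call $B(x,r)$ \emph{simple} if $d_x$ has no critical value in $(0,r]$.
Every sufficiently small ball about a given point is simple. A concentric
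ball $\hat B\subset B$ is an \emph{isotopic subball} of $B$ if some
homeomorphism of $M$, supported in a neighborhood of $\bar B$, maps
$\hat B$ onto $B$.

\begin{thm}[{\cite{Pe}, \cite{K2}; see \cite[Sections 2, 4]{Y}}]
\label{thm:per}
If $d_x$ has no critical value in $[r',r]$, then $B(x,r')$ is an isotopic
subball of $B(x,r)$. A simple ball $B(x,r)$ is homeomorphic to $T_x$.
\end{thm}

Following \cite[Section 4]{Y}, an \emph{isotopy covering system} of
$X\subset M$ is a finite rooted forest of open metric balls with the
following properties. The roots cover $X$. If $B$ is not a leaf, its
children lie in $B$ and cover an isotopic subball of $B$. Every leaf is
homeomorphic to the cone over a compact $(n-1)$-dimensional Alexandrov
space with curvature $\ge1$. The \emph{depth} is the greatest number of
balls on a branch, and $\tau_d(X)$ is the least number of leaves of a
system of depth $\le d$. Composing the homeomorphisms along the branches,
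one sees that $X$ is covered by homeomorphic open images of the leaves.

The next lemma is the finitely supported case of a result of Yokota
\cite{Yo} and Le Gouic \cite{LG}.

\begin{lem}\label{lem:bary}
Suppose a finite sum $\sum c_yd_y^2$ with $c_y>0$ has a minimum at $x$.
Then all $\log_xy$ lie in the Euclidean factor of $T_x$, we have
$\sum c_y\log_xy=0$, and the differential of $d_y^2$ at $x$ is
$-2\ip{\log_xy}{\cdot}$.
\end{lem}

\begin{proof}
The differential of $d_y^2$ is at most $-2\ip{\log_xy}{\cdot}$, so
$\sum c_y\ip{\log_xy}{v}\le0$ for all $v$. Each $v$ has a polar vector
$v^*$, with $|v^*|\le|v|$ and $\ip vw+\ip{v^*}w\ge0$ for all $w$
\cite[Section 1.3]{Pt}. Hence the sum vanishes for all $v$, the
differentials are as stated, and $\ip vw+\ip{v^*}w=0$ for $w=\log_xy$.
Taking $v=w$ shows that $w$ lies on a line through the vertex. The
splitting theorem completes the proof.
\end{proof}

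We also need a form of the classical bound for almost obtuse vectors.

\begin{lem}\label{lem:vec}
Let $\xi_1,\dots,\xi_m\in\R^n$ be unit vectors with
$\sum_{j\ne i}\ip{\xi_i}{\xi_j}_+\le\delta$ for all $i$. Then
$m\le2n(1+\delta)$.
\end{lem}

\begin{proof}
For $c\in\R^m$,
\[
 \Big|\sum c_i\xi_i\Big|^2+\Big|\sum|c_i|\xi_i\Big|^2
 =2|c|^2+2\sum_{i\ne j}(c_ic_j)_+\ip{\xi_i}{\xi_j}\le2(1+\delta)|c|^2.
\]
So the Gram matrix has norm $\le2(1+\delta)$, rank $\le n$ and trace $m$.
\end{proof}

Put $q(y,z)=2(\cosh|yz|-1)$. For $|yz|\le1$ we have
$|yz|^2\le q(y,z)\le|yz|^2+|yz|^4$. For $0<\lambda<1$, put
$N=(1+\lambda(1-\lambda)q(y,z))^{1/2}$ and let $m=[y,z]_\lambda$ be the
point of a shortest path $yz$ with $\sinh|ym|=\lambda\sinh|yz|/N$.

\begin{lem}\label{lem:prod}
If $m=[y,z]_\lambda$ and $m'=[y',z']_\lambda$, with corresponding numbers
$N$ and $N'$, then
\begin{multline*}
 NN'q(m,m')\ge(1-\lambda)^2q(y,y')+\lambda^2q(z,z')\\
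 +\lambda(1-\lambda)\big(q(y,z')-q(y',z')+q(y',z)-q(y,z)\big).
\end{multline*}
\end{lem}

\begin{proof}
In the hyperboloid model $m=((1-\lambda)y+\lambda z)/N$. So comparison
gives $N\cosh|xm|\ge(1-\lambda)\cosh|xy|+\lambda\cosh|xz|$ for all $x$.
Apply this to $m$ and then to $m'$, and use $2NN'\le N^2+N'^2$.
\end{proof}

\section{Measures and dimension}\label{sec:dim}

Let $A$ be a large absolute constant, and put
\[
 \beta=n^{-A},\qquad b=\log(1/\beta),\qquad I=\lceil\beta^{-1/10}\rceil.
\]
Until the final count in Section \ref{sec:cover}, $C$ denotes absolute
constants that do not depend on $A$. We choose $A$ last, so that
inequalities such as $Cn\beta^{1/4}\le1$, $C\le b$ and $Cnb<I$ hold for
all $n\ge2$.

For a finite measure $\mu$ on $M$ and $s>0$, set
\[
 K_s\mu(x)=\int e^{-|xz|^2/s^2}d\mu(z),\qquad E_s(\mu)=\int K_s\mu\,d\mu.
\]
A \emph{cloud} at $(p,R)$, where $0<R\le\beta$, is a finitely supported
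probability measure $\mu$ on $\bar B(p,R)$. It \emph{has profile} $P$ if
\begin{equation}\label{eq:prof}
 E_{Re^{-t}}(\mu)\le e^{-P(t)}\qquad(0\le t\le I).
\end{equation}
Every profile in a hypothesis is assumed nondecreasing and
$2n$-Lipschitz, and we put $P(t)=P(0)$ for $t<0$. A cloud with profile
$kt-U$ plays the role of a $k$-dimensional set of volume $e^{-U}R^k$.

\begin{lem}\label{lem:cloud}
Let $R\le\beta$, and let $\mu$ be a Borel probability measure on
$\bar B(p,e^{1/n}R)$ satisfying \eqref{eq:prof}. Then
\begin{enumerate}
\item $P(0)\le C$ and $P(I)\le nI+Cn$;
\item $E_s(\mu)\le Ce^{-P(t)}$ whenever $t\le I$ and $s\le e^{3/n}Re^{-t}$;
\item for every $R'\le R$ there is a cloud at $(p,R')$ with profile $P-C$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound for $P(0)$ is clear. By (b) the ball splits into at most
$(Ce^I)^n$ sets of diameter $\le Re^{-I}$, and the Cauchy--Schwarz
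inequality gives the bound for $P(I)$. Part (2) follows from $E_s\le1$,
$P(0)\le C$ and the Lipschitz condition. For (3), first approximate $\mu$
weakly by a finitely supported measure, losing at most $1$ in the
profile. Then push it forward by $z\mapsto[p,z]_\lambda$ with
$\lambda=e^{-2/n}R'/R$. By Lemma \ref{lem:prod} this multiplies distances
by at least $e^{-3/n}R'/R$, so (2) applies.
\end{proof}

The purpose of this section is the following alternative.

\begin{thm}\label{thm:alt}
There is a constant $C_0$, independent of $n$ and $A$, with the following
property. Let $1\le k\le n$ be an integer and $a,g\ge0$. If a cloud at
$(p,R)$ has profile
\[
 P(t)=kt+\min\{g,(t-a)_+\}-U,
\]
then some cloud at $(p,R)$ has one of the profiles
\[
 kt+g-U-C_0b,\qquad kt+(t-a)_+-U-C_0b.
\]
\end{thm}

The proof uses a variant of the strained points of \cite{BGP}. Put
$\epsilon=\sqrt\beta$. A point $w$ is \emph{$(m,r)$-wide} if there are a
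map $\Phi:B(w,r)\to\R^m$ and functions $f_\zeta$ on $B(w,r)$, one for
each unit vector $\zeta\in\R^m$, such that
\begin{itemize}
\item $f_\zeta-\ip\Phi\zeta$ is $\epsilon$-Lipschitz;
\item $f_\zeta$ is $(1+\epsilon)$-Lipschitz and $(\epsilon/r)$-concave,
and $|\nabla f_\zeta|\ge1-\epsilon$.
\end{itemize}
The property persists when $r$ is decreased.

\begin{lem}\label{lem:wide}
Let $\nu\ne0$ be a finitely supported measure on $\bar B(p,R)$, let
$0<s\le R\le\beta$ and $1\le k\le n$. There is a map $z\mapsto\bar z$
from $\supp\nu$ to $M$ such that
\begin{enumerate}
\item $|z\bar z|\le2\sqrt\beta R$ and
$|zz'|\le(1+C\beta)|\bar z\bar z'|$;
\item if $\bar z$ is not $(k+1,\beta^8s)$-wide, then
\[
 K_s\nu(z)\le(1+Cn\beta)\beta^{-k}\max_{\supp\nu}K_{\beta s}\nu.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar z$ be a minimum point of $H_z=d_z^2-\beta s^2\log K_s\nu$.
Since $H_z(\bar z)\le H_z(z)$, we have
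$K_s\nu(z)\le K_s\nu(\bar z)$ and $|z\bar z|^2\le4\beta R^2$. Let $\eta$
be the probability measure proportional to
$e^{-|\bar zy|^2/s^2}d\nu(y)$, and put
\[
 F_z=d_z^2+\beta\int d_y^2\,d\eta(y)+\mathrm{const},\qquad
 F_z(\bar z)=H_z(\bar z).
\]
By Jensen's inequality $F_z\ge H_z$, so $F_z$ has a minimum at $\bar z$.
Write $\log=\log_{\bar z}$. By Lemma \ref{lem:bary}, $dF_z=0$ at
$\bar z$, and $\log(\supp\nu)$ lies in the Euclidean factor $\mathbb E$
of $T_{\bar z}$.

\emph{Step 1: proof of} (1). The function $F'=F_z-d_z^2+d_{z'}^2$
majorizes $H_{z'}$ and agrees with it at $\bar z$. Its differential there
is $-2\ip{\log z'-\log z}{\cdot}$. Both $F'$ and $F_{z'}$ are
$2\kappa$-concave along quasigeodesics in $B(p,10R)$, where
$\kappa=1+C\beta$. Put $\delta=|\log z'-\log z|\le5R$. Following a
quasigeodesic in the direction of $\log z'-\log z$ for time
$\delta/\kappa$, we get
\[
 \min H_{z'}\le H_{z'}(\bar z)-\delta^2/\kappa.
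\]
On the other hand
$H_{z'}(\bar z)\le F_{z'}(\bar z)\le\min H_{z'}+\kappa|\bar z\bar z'|^2$.
Thus $\delta\le\kappa|\bar z\bar z'|$, and (c) gives (1).

For (2), consider the symmetric convex set
\[
 Z=\Big\{\int\chi(y)\log y\,d\eta(y):|\chi|\le1\Big\}\subset\mathbb E.
\]

\emph{Step 2: if $Z$ contains a $(k+1)$-dimensional ball of radius
$\beta^4s$ about $0$, then $\bar z$ is $(k+1,\beta^8s)$-wide.}
Choose orthonormal vectors $e_1,\dots,e_{k+1}$ and functions
$|\chi_i|\le1$ with $\int\chi_i\log y\,d\eta=\beta^4se_i$. Define
\[
 \Phi_i=-\frac1{2\beta^4s}\int\chi_i(y)\big(d_y^2-|y\bar z|^2\big)d\eta(y),
 \qquad h=\frac{F_z-F_z(\bar z)}{\beta^6s},
\]
and $f_\zeta=\ip\Phi\zeta+h$. Put $r_1=\beta^7s$. Up to additive
constants, $h$ and $f_\zeta$ are nonnegative combinations of the
functions $d_y^2$. Hence they are $(C\beta/r_1)$-concave along
quasigeodesics in $B(\bar z,2r_1)$. At $\bar z$ both vanish, $dh=0$, and
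$df_\zeta=\ip{\sum\zeta_ie_i}{\cdot}$. Since
$f_\zeta+f_{-\zeta}=2h\ge0$, on $B(\bar z,2r_1)$ we have
\[
 0\le h\le C\beta d_{\bar z},\qquad|f_\zeta|\le(1+C\beta)d_{\bar z}.
\]
Given distinct $w,w'\in B(\bar z,\beta r_1)$, extend $ww'$ to a
quasigeodesic of length $r_1$, ending at $w''$. By concavity,
\[
 \frac{f_\zeta(w')-f_\zeta(w)}{|ww'|}\ge
 \frac{f_\zeta(w'')-f_\zeta(w)}{r_1}-C\beta\ge-1-C\beta.
\]
So $f_\zeta$ is $(1+C\beta)$-Lipschitz on $B(\bar z,\beta r_1)$. In the
same way $h$ is $C\beta$-Lipschitz there. Finally let $w^*$ be the end of
a quasigeodesic of length $r_1$ from $\bar z$ in the direction
$\sum\zeta_ie_i$. Then
$f_\zeta(w^*)\ge-f_{-\zeta}(w^*)\ge(1-C\beta)r_1$. Concavity along $ww^*$
gives $|\nabla_wf_\zeta|\ge1-C\beta$, which completes Step 2.

\emph{Step 3: otherwise the inequality in} (2) \emph{holds.}
By John's ellipsoid theorem, $Z$ lies within $\sqrt n\beta^4s$ of a
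subspace $\Pi$ of dimension $\le k$. The support function of $Z$ is
$\int|\ip{\log y}{\cdot}|\,d\eta$, so
\[
 \int\dist(\log y,\Pi)\,d\eta\le n^{3/2}\beta^4s\le\beta^3s.
\]
Hence the set $Y$ of those $y\in\supp\nu$ with
$\dist(\log y,\Pi)\le\beta^2s$ has $\eta(Y)\ge1-\beta$. Let
$\xi(y)\in\Pi\subset\R^k$ be the projection of $s^{-1}\log y$, and put
$\nu_0=\xi_*(\nu|_Y)$. Then
\[
 (1-\beta)K_s\nu(\bar z)\le W:=\int e^{-|\xi|^2}d\nu_0.
\]
For $y,y'\in Y$, fact (c) gives
$|yy'|^2/s^2\le(1+C\beta)|\xi(y)-\xi(y')|^2+C\beta^3$. So with
$\theta^2=\beta^2/(1+C\beta)$ we have, on $\supp\nu_0$,
\[
 K_\theta\nu_0\le Q:=e^{C\beta}\max_{\supp\nu}K_{\beta s}\nu.
\]
The form $(\nu_1,\nu_2)=\int K_\theta\nu_1\,d\nu_2$ on measures in $\R^k$
is positive definite. For $\nu_1=e^{-|\xi|^2/2}\nu_0$, the inequality of
arithmetic and geometric means gives $(\nu_1,\nu_1)\le QW$. Let $\nu_2$
have density proportional to $e^{-|\xi|^2/(2-\theta^2)}$ and mass
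$(2/\theta^2)^{k/2}$. Then $K_\theta\nu_2=e^{-|\xi|^2/2}$, so
$(\nu_1,\nu_2)=W$ and
$(\nu_2,\nu_2)=\theta^{-k}(1-\theta^2/4)^{-k/2}$. The Cauchy--Schwarz
inequality gives $W\le Q\,(\nu_2,\nu_2)$, which proves (2).
\end{proof}

\begin{lem}\label{lem:spread}
Let $\mu$ be a finitely supported probability measure whose support
consists of $(m,r)$-wide points, with $m\le n+1$ and $r\le\beta$. Put
$\ell=\beta^3r$. There is a Borel probability measure $\mu'$ on the
$r$-neighborhood of $\supp\mu$ such that for all $\sigma>0$,
\[
 E_\sigma(\mu')\le C(\sigma/\bar\sigma)^mE_{e^{1/n}\bar\sigma}(\mu),
 \qquad\text{where }\bar\sigma=(\sigma^2+\ell^2)^{1/2}.
\]
\end{lem}

\begin{proof}
Choose $w\in\supp\mu$ maximizing $\mu(B(w,r/40))$. By (b),
$\mu(B(w,r/10))\le C^n\mu(B(w,r/40))$. So there is $r'\in[r/40,r/10]$
with $\mu(B(w,r'+\beta r))\le2\mu(B(w,r'))$. Call $B(w,r')\cap\supp\mu$ a
cell, delete $B(w,r'+\beta r)$, and repeat with the remaining measure.
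The cells have total mass $\ge1/2$ and mutual distances $\ge\beta r$. On
each cell we use the map $\Phi$ of its center $w$. This map is
$(1+2\epsilon)$-Lipschitz.

For $z$ in a cell and $u\in\R^m$ with $|u|\le\sqrt n\,\ell$, there is a
point $z_u$ with
\[
 \Phi(z_u)=\Phi(z)+u,\qquad|zz_u|\le(1+C\epsilon)|u|.
\]
Indeed, minimize $|\Phi-\Phi(z)-u|+(1-3\epsilon)d_z$ on
$\bar B(z,3|u|)$. A minimum point is within $|u|/(1-3\epsilon)$ of $z$.
If the first term were nonzero there, it could be decreased at rate
$1-2\epsilon$ along the gradient of a suitable $f_\zeta$, which is
impossible. We choose $z_u$ to be Borel in $u$.

Put $J(y,y')=|yy'|^2-|\Phi(y)-\Phi(y')|^2$. We claim that for
$y\in B(w,r/4)$,
\begin{equation}\label{eq:J}
 J(z,y)\le J(z_u,y)+C\sqrt\epsilon\,(|z_uy|^2+|u|^2).
\end{equation}
Let $u\ne0$, $x=z_u$ and $\zeta=-u/|u|$. By concavity,
\[
 \ip{\nabla_xf_\zeta}{\log_xy}\ge\ip{\Phi(y)-\Phi(x)}\zeta-2\epsilon|xy|.
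\]
The case $y=z$ shows that $\log_xz$ is within $C\sqrt\epsilon|u|$ of
$|u|\nabla_xf_\zeta$. Since $\ip{\cdot}{\log_xy}$ is $|xy|$-Lipschitz,
\[
 \ip{\log_xz}{\log_xy}\ge-\ip{\Phi(y)-\Phi(x)}u-C\sqrt\epsilon\,|u||xy|.
\]
Together with (c) this gives \eqref{eq:J}.

Let $\mu'$ be the law of $z_u$, where $z$ and $u$ are independent, $z$ has
law $\mu$ conditioned on the cells, and $u$ has density proportional to
$e^{-2|u|^2/\ell^2}$, conditioned on $|u|\le\sqrt n\,\ell$. Both
conditions have probability $\ge1/2$. For two samples put $d=|zz'|$ and
$\tilde d=|z_uz'_{u'}|$. Let $\kappa=1+C\sqrt\epsilon$ with $C$ large,
and $\theta=\kappa\sigma^2/(\kappa\sigma^2+\ell^2)$.

Suppose $z,z'$ lie in one cell, and put $\Delta=\Phi(z)-\Phi(z')$. The
quantity $\kappa\tilde d^2-|\Delta+u-u'|^2$ is nonnegative by the
Lipschitz bound. Using \eqref{eq:J} twice, it is also at least
$d^2-|\Delta|^2-\ell^2$. As $\theta\ell^2\le\kappa\sigma^2$, it follows
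that
\[
 \kappa\tilde d^2\ge|\Delta+u-u'|^2+\theta(d^2-|\Delta|^2)-\kappa\sigma^2.
\]
Without the conditioning, $u-u'$ has density proportional to
$e^{-|\cdot|^2/\ell^2}$. A Gaussian integral therefore bounds the mean of
$e^{-\tilde d^2/\sigma^2}$ over $u,u'$ by
\[
 C\theta^{m/2}e^{-d^2/(\kappa\sigma^2+\ell^2)}.
\]
If $z,z'$ lie in different cells, then $d\ge\ell/\beta^2$, and so
$\kappa\tilde d^2\ge d^2+n\ell^2$. The same bound follows, because
$e^{-\ell^2/(\kappa\sigma^2)}\le\theta$. Integrating over $z,z'$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Let $\mu$ be the given cloud, and put $t_*=a+g+11b$. If $t_*\ge I$, then
$\mu$ itself has the second profile. So assume $t_*<I$. Put
$P_0(t)=kt+g-U$, which equals $P(t)$ for $t\ge a+g$.

For each $t\in[0,a+g]\cap\frac1n\mathbb Z$ we run the following
procedure. Put $t_i=t+ib$ and $s_i=Re^{-t_i}$, and let $j$ be the first
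index with $t_j>a+g$. Let $\nu_j$ be the restriction of $\mu$ to the set
where $K_{s_j}\mu\le\beta^{-1}e^{-P_0(t_j)}$. By Markov's inequality this
deletes mass at most $\beta$. Given $\nu_{i+1}$, apply Lemma
\ref{lem:wide} to it with $s=s_i$, and consider the points $z$ for which
$\bar z$ is $(k+1,\beta^8s_i)$-wide. If their mass exceeds $\beta$, the
procedure is interrupted. Otherwise delete them to obtain $\nu_i$.

Suppose no procedure is interrupted. Since $(1+Cn\beta)^I\le2$, each one
ends with $K_{Re^{-t}}\nu_0\le2\beta^{-1}e^{-P_0(t)}$ on $\supp\nu_0$.
All the procedures together delete mass at most
$(nI+1)(I+1)\beta\le1/2$. Condition $\mu$ on the points that are never
deleted. Since $E_s$ is monotone in $s$ and $k\le n$, the resulting cloud
has profile $P_0-2b$. This is the first alternative.

Suppose some procedure is interrupted. Push forward by $z\mapsto\bar z$
the part of the measure that caused the interruption, and normalize it.
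Apply Lemma \ref{lem:spread} with $m=k+1$ and $r=\beta^8Re^{-a-g}$, so
that $\ell=Re^{-t_*}$. For $\sigma=Re^{-t}$ write
$\bar\sigma=Re^{-\bar t}$; then $\bar t\le\min\{t,t_*\}$. By Lemmas
\ref{lem:wide}(1) and \ref{lem:cloud}(2),
\[
 -\log E_\sigma(\mu')\ge(k+1)(t-\bar t)+P(\bar t)-3b.
\]
Since $P$ has slope at most $k+1$, the right side is at least
\[
 P(\min\{t,t_*\})+(k+1)(t-t_*)_+-3b\ge kt+(t-a)_+-U-14b.
\]
The measure $\mu'$ is supported in $\bar B(p,e^{1/n}R)$, so Lemma
\ref{lem:cloud}(3) gives the second alternative.
\end{proof}

\section{Rescaling at a critical value}\label{sec:rescale}

The next theorem is our effective substitute for \cite[Theorem 3.2]{Y}.
The center is found by a penalized maximization, in the manner of
Ekeland's principle \cite{Ek}.

\begin{thm}\label{thm:rescale}
Let $\mu_1,\mu_2$ be finitely supported probability measures on
$\bar B(p,R)$, where $R\le\beta$. There is a point $x$ with the following
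properties.
\begin{enumerate}
\item $|px|\le10\beta R$, and $q(p,z)-q(x,z)\le10\beta R|px|$ for all
$z\in\bar B(p,R)$.
\item Suppose one of the $\mu_i$ is a cloud at $(p,R_1)$ with profile
$P$, where $R_1\le R$ and $|px|\le10\beta R_1$. Let $\rho$ be a critical
value of $d_x$. If $R_2\le R_1/2$ and $|p'x|+\rho\le10\beta R_2$, then
there is a cloud at $(p',R_2)$ with profile
\[
 P(t)+\min\Big\{\log\frac{R_1}{R_2},\
 \Big(t-\log\frac{R_2}\rho\Big)_+\Big\}-3b.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $y,y'\in\bar B(p,R)$ put
\[
 F(y)=\int q(y,z)\,d(\mu_1+\mu_2)(z),\qquad
 \omega(y,y')=\max_{z\in\bar B(p,R)}\big(q(y,z)-q(y',z)\big).
\]
The function $F$ is $10R$-Lipschitz. The function $\omega$ satisfies the
triangle inequality, and $\omega(y,y')\ge|yy'|^2$, as one sees by taking
$z=y'$. Let $x$ maximize $\beta F-\omega(p,\cdot)$ on $\bar B(p,R)$.
Comparing $x$ with $p$ gives $\omega(p,x)\le10\beta R|px|$, and (1)
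follows. Comparing $x$ with any $y\in\bar B(p,R)$ gives
\begin{equation}\label{eq:max}
 F(y)-F(x)\le\omega(x,y)/\beta.
\end{equation}

For (2), let $\gamma:[0,\rho]\to M$ be a shortest path from $x$ to a
critical point. For $z\in\bar B(p,R)$ the function
$f_z(s)=q(\gamma(s),z)$ is $3$-concave, and
$f_z(\rho)\ge f_z(0)-2\rho^2$ by \eqref{eq:crit}. Hence
$f_z\ge f_z(0)-3\rho^2$. In particular $\omega(x,\gamma(s))\le3\rho^2$,
and
\[
 \tilde f_z(s)=f_z(s)-f_z(0)-\tfrac32s^2+5\rho^2
\]
is concave and nonnegative. By \eqref{eq:max},
$\int\tilde f_z(\rho/2)\,d(\mu_1+\mu_2)\le4\rho^2/\beta$. So
$\tilde f_z(\rho/2)\le8\rho^2/\beta$ on a set $S\subset\supp\mu_i$ with
$\mu_i(S)\ge1/2$. By concavity and nonnegativity, for $z\in S$ the
functions $\tilde f_z$ and $f_z$ are $(C\rho/\beta)$-Lipschitz on
$[\rho/4,3\rho/4]$.

Put $\lambda=e^{-1/n}R_2/R_1$ and $\ell=\lambda\rho/\beta^2$. Let $Y$ be
the set of points $\gamma(\rho/4+j\ell)$ with $j\in\mathbb Z$ and
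$0\le j\ell\le\rho/2$. For $y\in Y$ and $z\in S$, the point
$m=[y,z]_\lambda$ satisfies
\[
 |p'm|\le10\beta R_2+\lambda\sinh((1+15\beta)R_1)\le R_2.
\]
For two such points, the last term in Lemma \ref{lem:prod} is at least
$-C\lambda\rho|yy'|/\beta$. This is at least $-|yy'|^2/8$, since either
$y=y'$ or $|yy'|\ge\ell$. As $\lambda\le1/2$, we obtain
\[
 (1+C\beta^2)|mm'|^2\ge\lambda^2|zz'|^2+|yy'|^2/8.
\]
Let $\nu$ be the uniform probability measure on $Y$. Let $\mu'$ be the
law of $m$ when $y$ has law $\nu$ and, independently, $z$ has law $\mu_i$
conditioned on $S$. For $s=R_2e^{-t}$ with $0\le t\le I$, Lemma
\ref{lem:cloud}(2) gives
\[
 E_s(\mu')\le Ce^{-P(t)}E_{3s}(\nu)
 \le Ce^{-P(t)}\min\Big\{1,\frac{\ell+s}\rho\Big\}.
\]
Since $\ell/\rho\le\beta^{-2}R_2/R_1$, this is the required estimate.
\end{proof}

\section{Construction of essential coverings}\label{sec:cover}

Call an isotopy covering system \emph{geometric} if its leaves are simple
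and its isotopic subballs arise from intervals without critical values,
as in Theorem \ref{thm:per}. Such a system satisfies the definitions of
both \cite{Y} and \cite{Fu}. Theorem \ref{thm:main} is the case $X=M$ of
the following

\begin{thm}\label{thm:refine}
Every subset $X\subset M$ of diameter $\le D$ has a geometric isotopy
covering system
\begin{enumerate}
\item of depth $\le n$ with at most $n^{Cn^2}e^{(n-1)D}$ leaves, where
$C$ is an absolute constant, and another
\item of depth $\le3n$ with at most $10^{10n^2}e^{(n-1)D}$ leaves.
\end{enumerate}
\end{thm}

We begin with the local step for (1). A \emph{state} is a quadruple
$(p,R,k,U)$, with $k$ a positive integer, such that some cloud at $(p,R)$
has profile $kt-U$. Put $L=C_0+5$ and $R'=\beta^LR$. The \emph{core} of
the state is $\bar B(p,\beta^3R')$.

\begin{lem}\label{lem:step}
For every state with $k\le n$ there is a point $x$, satisfying Theorem
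\ref{thm:rescale}(1), for which one of the following holds. Here
$r=2\beta^2R'$.
\begin{enumerate}
\item[(i)] $|px|>r/2$, and $(p',r/2,k,U+C)$ is a state for every $p'$ in
the core.
\item[(ii)] $(p',r/2,k,U-b)$ is a state for every $p'$ in the core.
\item[(iii)] $|px|\le r/2$, the function $d_x$ has a greatest critical
value $\rho$ in $(0,r]$, and $(p',\rho/\beta,k+1,U+Cb)$ is a state for
every $p'\in\bar B(x,4\rho)$.
\item[(iv)] $|px|\le r/2$ and $B(x,r)$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_1$ be a cloud for the state. Let $T$ be the least integer in
$[0,I]$ such that some cloud $\mu_2$ at $(p,R')$ has profile
\[
 kt+(t-T)_+-U-(C_0+3)b.
\]
The value $T=I$ is admissible by Lemma \ref{lem:cloud}(3). Let $x$ be
given by Theorem \ref{thm:rescale} for $\mu_1$ and $\mu_2$. If
$|px|>r/2$, Lemma \ref{lem:cloud}(3) gives (i). Otherwise either (iv)
holds, or $d_x$ has a greatest critical value $\rho\le r$. In the latter
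case put $a=\log(R'/\rho)>0$.

Suppose $a\le T-1$. Theorem \ref{thm:rescale}(2), applied to $\mu_1$,
gives a cloud at $(p,R')$ with profile $kt+\min\{Lb,(t-a)_+\}-U-3b$.
Apply Theorem \ref{thm:alt} to it. The second alternative contradicts the
minimality of $T$. So some cloud at $(p,R')$ has profile $kt-U+2b$, and
Lemma \ref{lem:cloud}(3) gives (ii).

Suppose $a>T-1$. Apply Theorem \ref{thm:rescale}(2) to $\mu_2$, with
$R_1=R'$ and $R_2=\rho/\beta$. This gives (iii), because
\[
 (t-T)_++\min\{a-b,(t-b)_+\}\ge t-b-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refine}(1)]
Scaling $M$ up if necessary, and replacing $D$ by $\max\{D,1\}$, we may
assume $\diam M\ge1$. A shortest path of length $\beta$ then issues from
every point $p$. The uniform measure on it satisfies \eqref{eq:prof} with
$R=\beta$ and $P(t)=t-1$, so $(p,\beta,1,C)$ is a state. By (b), $X$ is
covered by the cores of at most $\beta^{-Cn}e^{(n-1)D}$ such states.

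Starting from these, we grow a forest of states by Lemma \ref{lem:step},
and attach balls to some of them. In case (iv) we attach $B(x,r)$ and
stop. In case (iii) with $4\rho\le r$ we attach $B(x,r)$ and put
$Y=\bar B(x,2\rho)$. In all other cases we attach nothing and let $Y$ be
the core. An attached ball contains the core, and in case (iii) we always
have $Y\subset\bar B(x,4\rho)$. The children are the states provided by
the lemma, with $p'$ running over a net of $Y$ so that their cores cover
$Y$. By (b), at most $\beta^{-(L+3)n}$ children are needed.

The children of $(p,R,k,U)$ have centers within $2\beta^2R'$ of $p$ and
scales at most $2\beta R'$. By induction,
\begin{equation}\label{eq:near}
 \text{all centers and balls at or below this state lie in }B(p,\beta^3R).
\end{equation}

We claim that case (i) occurs at most $3n$ times on a branch. Suppose it
occurs at $3n+1$ states, with data $p_j,R_j,x_j$ listed in order of
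descent, and put $s_j=|p_jx_j|$. Then $s_j\le10\beta R_j$, and $R_j<s_i$
for $i<j$. By \eqref{eq:near}, applied to the children, there is a
regular point $y$ with $|yp_j|\le3\beta s_j$ for all $j$. Let $\xi_j$ be
the direction of a shortest path $yx_j$. For $i<j$, let $z$ be the point
of $yx_i$ with $|yz|=R_j/2$. By Theorem \ref{thm:rescale}(1),
$q(y,z)-q(x_j,z)\le C\beta R_js_j$. Hinge comparison gives
\[
 \sinh|yz|\sinh|yx_j|\,\ip{\xi_i}{\xi_j}
 \le\cosh|yz|\cosh|yx_j|-\cosh|x_jz|\le C\beta R_js_j.
\]
So $\ip{\xi_i}{\xi_j}\le C\beta$, contrary to Lemma \ref{lem:vec}.

Consequently $U\le Cnb$ at every state with $k\le n+1$. If $k=n+1$ were
reached, Lemma \ref{lem:cloud}(1) would give $I\le U+Cn\le Cnb$, which is
false. Hence Lemma \ref{lem:step} always applies, and case (iii) occurs
at most $n-1$ times on a branch. Lemma \ref{lem:cloud}(1) also gives
$U\ge-C$, so case (ii) occurs at most $Cn$ times. Thus every branch ends
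in case (iv) after at most $Cn$ steps.

Order the attached balls by descent. Each branch carries at most $n$ of
them, the roots cover $X$, and the leaves are simple. The children of a
ball $B(x,r)$ attached in case (iii) cover its isotopic subball
$B(x,2\rho)$, and by \eqref{eq:near} they lie in
$B(x,3\rho)\subset B(x,r)$. So we have a geometric system of depth
$\le n$ with at most $\beta^{-Cn^2}e^{(n-1)D}=n^{CAn^2}e^{(n-1)D}$
leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refine}(2)]
This time we grow a forest of pairs $(p,r)$ with cores $\bar B(p,r)$. By
(b), $X$ is covered by at most $10^ne^{(n-1)D}$ cores with $r=1/3$. Given
$(p,r)$, let $\rho(x)$ be the greatest critical value of $d_x$ in
$(0,3r]$, or $0$ if there is none.

If $\rho(x)\ge r/10$ on $B(p,1.1r)$, put $\rho=r/10$, let $Y$ be the
core, and attach no ball. Otherwise choose $0<\delta<r$ so that every
$B(x,2\delta)$ with $x\in\bar B(p,2r)$ lies in a simple ball of radius
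$\le r$. Start at a point $x\in B(p,1.1r)$ with $\rho(x)<r/10$. As long
as $\rho(x)>\delta$ and some $x'\in B(x,3\rho(x))$ has
$\rho(x')<\rho(x)/2$, replace $x$ by $x'$. This ends at a point
$x\in B(p,1.7r)$. Attach the ball $B(x,3r)$, which contains the core. If
$\rho(x)\le\delta$, give it one child, a simple ball as above containing
$B(x,2\delta)$, and stop. If not, put $\rho=\rho(x)$ and
$Y=\bar B(x,2\rho)$.

Unless we have stopped, $Y$ is a ball of radius $\le10\rho$, and $d_y$
has a critical value in $[\rho/2,3r]$ whenever $\dist(y,Y)<\rho$. The
children are pairs $(p',\rho/200)$ with $p'\in Y$ whose cores cover $Y$.
By (b), at most $10^{4n}$ are needed. By induction, everything at or
below $(p,r)$ lies in $B(p,5r)$. So everything strictly below it lies
within $\rho/40$ of $Y$.

Consider $m$ successive pairs on a branch at which we do not stop. A
regular point $y$ close to the next center has critical points
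$v_1,\dots,v_m$ at distances $s_j\le1$ with $s_{j+1}\le0.03\,s_j$. Let
$\xi_j$ be their directions at $y$. By \eqref{eq:crit} and hinge
comparison,
\[
 \ip{\xi_i}{\xi_j}\le\frac{\tanh s_j}{\tanh s_i}\le2(0.03)^{j-i}
 \qquad(i<j).
\]
Lemma \ref{lem:vec} with $\delta=1/8$ gives $m\le9n/4$. The attached
balls therefore form a geometric system of depth at most
$\lfloor9n/4\rfloor+2\le3n$, with at most $10^{9n^2+n}e^{(n-1)D}$ leaves.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $T$ be the product of $n$ circles of lengths $2r_1<\dots<2r_n$. After
the substitution $x_i=r_i\sin(\vartheta_i/2)$, $|\vartheta_i|\le\pi$, the
squared distance from the origin becomes the perfect Morse function
$\sum r_i^2\sin^2(\vartheta_i/2)$. Hence the $l$-th Betti number of an
open ball of radius $r$ is
\begin{equation}\label{eq:betti}
 \#\Big\{J\subset\{1,\dots,n\}:|J|=l,\ \sum_{i\in J}r_i^2<r^2\Big\}.
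\end{equation}
An isotopic subball has the same Betti numbers.

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Take $r_i^2=2^{i-1}$. By \eqref{eq:betti}, a ball $B$ of radius $r$ has
total Betti number $j(B)=\min\{\lceil r^2\rceil,2^n\}$. Let $v(j)$ be the
volume of a ball of radius $\sqrt j$. If $j(B)=j$, then $B$ and its
isotopic subballs have volume between $v(j-1)$ and $v(j)$. Moreover
$j(B')\le j$ for every ball $B'\subset B$, since otherwise $B'$ would
have greater volume than $B$ or be all of $T$.

We claim that if the subtree with root $B$ has depth $\le h$ and
$j=j(B)$, then it has at least
\[
 \frac{v(j)}{v(1)\min\{j,h\}^{n/2}}
\]
leaves. This is clear for $j=1$. If $j\ge2$, then $B$ is not a leaf, and
we use induction on $h$. If some child $B'$ has $j(B')=j$, we are done.
Otherwise every child has $j(B')\le j-1$, and $\sum v(j(B'))\ge v(j-1)$.
The claim now follows from the Bishop--Gromov inequality
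$v(j-1)\ge(1-1/j)^{n/2}v(j)$ and from
\[
 \min\{j-1,h-1\}\le(1-1/j)\min\{j,h\}.
\]

Summing over the roots gives $\tau_d(T)\ge\vol T/(v(1)d^{n/2})$. Here
$\vol T=2^n2^{n(n-1)/4}$ and $v(1)\le(2\pi e/n)^{n/2}$. Since
$2/(\pi e)>2^{-5/2}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Put $N=(n+1)(n-1)!+2$ and take $r_{i+1}\ge10Nr_i$. Define the \emph{type}
of a ball of radius $r$ as its first Betti number $\#\{i:r_i<r\}$.
Suppose a system has fewer than $N$ leaves.

We first show that if fewer than $N$ balls of type $<j$ cover a closed
ball of radius $r_j$, then at least $n-j+1$ of them have type $j-1$, and
at least $n+1$ do if $j=1$. Put $m=n-j+1$. Pull the covering back to the
universal cover $\R^m$ of the subtorus through the center spanned by the
last $m$ circles. Each ball of type $j-1$ becomes a disjoint union of
open balls of radius $\le r_j$. The union of the balls of smaller type,
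which is empty if $j=1$, becomes a set whose components have diameter
$\le2Nr_{j-1}<r_j$. So it suffices to see that a finite open covering of
$\bar B(0,r_j)\subset\R^m$ by sets $O_i\subset B(c_i,r_j)$ has
multiplicity $\ge m+1$. If $\{\varphi_i\}$ is a subordinate partition of
unity, the map $\sum\varphi_ic_i$ moves each point by less than $r_j$. By
a degree argument its image contains a neighborhood of $0$. It therefore
does not lie in finitely many $(m-1)$-simplices, as required.

Let $1\le j\le n$ and let $B$ have type $\ge j$. In the subtree with root
$B$, take a deepest ball of type $\ge j$. Its children have type $<j$ and
cover a closed ball of radius $r_j$. By induction on $j$, a ball of type
$\ge1$ has at least $n+1$ leaves below it, and a ball of type $\ge n-1$
has at least $(n+1)(n-1)!=N-2$. A ball of type $n$ has at least $N-1$,
since a single ball of type $n-1$ contains no closed ball of radius
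$r_n$.

Either the roots, or the children of a deepest ball equal to $T$, form a
covering of $T$ by proper subsets. If one of these balls has type $n$,
any other supplies an $N$-th leaf. If not, one of them has type $n-1$.
Its complement contains a noncontractible circle, so the other balls
supply at least two more leaves. Both cases are contradictory.
\end{proof}

\begin{rem}
This proof applies to the thin tori of \cite[Example 4.2]{Y}. So the
value $2^n$ stated there is too small under the definition of
\cite[Section 4]{Y}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}(3)]
We may assume $D$ is large. Put $R=D/2-2$, fix $o\in\mathbb H^n$, and let
$c_1,\dots,c_N$ be a maximal $\ell$-separated subset of the sphere of
radius $R$ about $o$. We have $\cos\angle oc_ic_j\ge\tanh(\ell/2)$. So if
$\ell$ is a large absolute constant, then for $j\ne i$ every point of
$B(c_j,2)$ is seen from $c_i$ within the angle $\pi/4$ of $o$. Caps of
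angular radius $Ce^{-R}$ about the $c_i$ cover the sphere, so
$N\ge e^{(n-1)(R-C)}$.

In the Klein model centered at $c_i$, with $o$ on the positive last axis,
consider the convex half-cylinder
\[
 Z_i=\{(x',x_n):|x'|\le\tanh1,\ x_n\ge0\}.
\]
Its base $\Delta_i$ is a totally geodesic disk of radius $1$ about $c_i$.
Since $\tanh1>1/\sqrt2$, the interior of $Z_i$ contains $\Delta_j$ for
all $j\ne i$. Thus the compact convex set
$\bar B(o,R+2)\cap\bigcap_jZ_j$ agrees with $Z_i$ near $\Delta_i$. Let
$M$ be obtained from this set by identifying antipodal points in each
$\Delta_i$. Near $\Delta_i$, the space $M$ is locally isometric to the
quotient of the full convex cylinder by the point reflection in $c_i$. By
the globalization theorem $M$ has curvature $\ge-1$, and so
$M\in\mathcal A(n,D)$.

Away from the points $c_i$, the space $M$ is a manifold with boundary. At
$c_i$ it has the local homology of the cone over $\R P^{n-1}$, which for
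$n\ge3$ occurs at no point of such a manifold. An open subset of $M$
homeomorphic to a cone can therefore contain $c_i$ only as its vertex.
Since $M$ is covered by $\tau_d(M)$ such subsets, $\tau_d(M)\ge N$.
\end{proof}

\end{document}
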